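\documentclass{article}
\usepackage{amssymb,amsthm,amscd,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\FM}{{\rm FM}}
\newcommand{\Stab}{{\rm Stab}^{\dag}}

\begin{document}
\title{Elliptic Fourier-Mukai Partners of a Twisted $K3$ Surface and the Boundary of its K\"ahler Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

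\begin{abstract}
We extend Ma's correspondence between Fourier-Mukai partners and $0$-dimensional cusps to the whole Baily-Borel boundary of the K\"ahler moduli, for every twisted $K3$ surface. The branches of the boundary curves at the $0$-dimensional cusps correspond bijectively to the twisted partners with an elliptic fibration. The curves themselves correspond to the classes of such partners under derived equivalence over $\proj^1$. We determine the curves explicitly, show that two relative Fourier-Mukai transforms reach every partner of an elliptic $K3$ surface, and recover each boundary point from a degeneration of stability conditions.
\end{abstract}

\section{Introduction}

The derived Torelli theorem turns questions about Fourier-Mukai (FM) partners of a $K3$ surface into questions about its Mukai lattice. For a twisted $K3$ surface $(S,\alpha)$, the algebraic part $N$ of this lattice also defines a modular variety $\K=\Gamma_S\backslash\Omega_N^+$, the K\"ahler moduli. The boundary of its Baily-Borel compactification $\overline{\K}$ consists of points and curves, called the $0$- and $1$-dimensional cusps.

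For $\alpha=1$, Ma \cite{Ma1} identified the untwisted partners with the standard $0$-dimensional cusps. He treated all $0$-dimensional cusps in \cite{Ma2}. Together with Reinecke's theorem on orientations \cite{Re}, his result identifies them, for any $\alpha$, with the set $\FM(S,\alpha)$ of all twisted partners. For the curves, \cite{Ma1} gives a map from untwisted elliptic partners to $1$-dimensional cusps. This map is not injective in general, and it reaches only the curves through a standard cusp.

We complete the correspondence. An {\it elliptic partner} is a twisted partner $(X,\beta)$ with an elliptic fibration $\pi:X\to\proj^1$. No section is required, and the singular fibres are arbitrary. Let $\FM_{ell}(S,\alpha)$ be the set of isomorphism classes of elliptic partners. Write $(X,\beta,\pi)\sim(X',\beta',\pi')$, and call the two {\it relatively equivalent}, if for some identification of the bases there is a derived equivalence whose kernel is pushed forward from $X\times_{\proj^1}X'$. A {\it branch} is a point which lies over a $0$-dimensional cusp in the normalization of the closure of a $1$-dimensional cusp.

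\begin{theorem}[Theorem \ref{main}]\label{A}
For every twisted $K3$ surface $(S,\alpha)$ there is a canonical commutative diagram whose vertical maps are bijective:
$$\CD
\FM(S,\alpha) @<<< \FM_{ell}(S,\alpha) @>>> \FM_{ell}(S,\alpha)/\!\sim \\
@V\mu_0VV @V\mu_{01}VV @V\mu_1VV \\
\{\text{$0$-dim.\ cusps}\} @<<< \{\text{branches}\} @>>> \{\text{$1$-dim.\ cusps}\}.
\endCD$$
\end{theorem}

The map $\mu_0$ is Ma's. The other two bijections are new, and they translate the incidence relations of the boundary into geometry. For instance, Hassett and Tschinkel asked whether every partner of an elliptic $K3$ surface is one of its relative Jacobians. Meinsma and Shinder \cite{MS} answered this in the negative. One more step is always enough, if the intermediate surface may be twisted.

\begin{corollary}[Corollary \ref{two}]
Let $(X,\beta,\pi)$ be an elliptic partner and let $(Y,\gamma)$ be any twisted partner. There are a twisted partner $(X',\beta')$ and elliptic fibrations $\pi_1,\pi_2$ on $X'$ and $\pi_3$ on $Y$ such that
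\[
(X,\beta,\pi)\sim(X',\beta',\pi_1),\qquad (X',\beta',\pi_2)\sim(Y,\gamma,\pi_3).
\]
\end{corollary}

The curves can be computed. Let $T$ be the transcendental part of the twisted Mukai lattice.

\begin{theorem}[Theorem \ref{curve}]\label{B}
Let $E\subset N$ be a primitive isotropic sublattice of rank $2$, and write $(E_\Q\cap N^\vee)/E\simeq\Z/m\oplus\Z/n$ with $n\mid m$. The cusp $[E]$ is a cyclic quotient of $(\Gamma_1(m)\cap\Gamma(n))\backslash{\mathbb H}$. If $O_{Hodge}(T)=\{\pm1\}$, it is this modular curve itself, whose cusps then classify the elliptic partners in the class $\mu_1^{-1}[E]$.
\end{theorem}

The proof also gives a Torelli theorem for relative equivalence (Corollary \ref{reltorelli}) and, for $\alpha=1$, counting formulas for the $1$-dimensional cusps and the elliptic partners (Theorem \ref{count}).

Ma asked in \cite{Ma1} for a categorical explanation of his correspondence, and in \cite{Ma2} whether $\overline{\K}$ can be obtained from degenerations of stability conditions. Hartmann \cite{Ha} related the stability conditions near a standard $0$-dimensional cusp to the associated partner. We treat arbitrary sequences tending to the boundary.

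\begin{theorem}[Theorem \ref{degeneration}]\label{C}
Take a sequence of normalized stability conditions whose image leaves every compact subset of $\K$. After passing to a subsequence and applying equivalences with a fixed $D^b(X,\beta)$, the objects of bounded mass are exactly the complexes supported on finitely many fibres of a morphism $q:X\to Y$. Either $q$ is birational and the sequence tends to $\mu_0(X,\beta)$, or $q$ is an elliptic fibration and the sequence tends to the point of $\mu_1(X,\beta,q)$ given by the limit of the central charges on a smooth fibre.
\end{theorem}

Relative transforms of elliptic surfaces go back to Bridgeland \cite{Br1}. Donagi and Pantev \cite{DP} constructed twisted ones for fibrations with nodal fibres, and found the resulting $SL_2(\Z)$-symmetry on pairs of Brauer classes; see \cite{HSh} for higher dimensions. Untwisted elliptic partners in Picard number $2$ are classified in \cite{MS}. Our treatment of isotropic planes is modelled on that of Scattone \cite{Sc}. We do not decide whether an abstract $\proj^1$-linear structure on $D^b(S,\alpha)$ must come from a morphism to $\proj^1$ on a partner.

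Sect.2 collects the results that we quote and proves an estimate at large volume. Theorem \ref{A} and its corollary are proved in Sect.3, Theorem \ref{B} in Sect.4, and Theorem \ref{C} in Sect.5.

\begin{notation}
All $K3$ surfaces are complex and projective. An isomorphism of twisted elliptic $K3$ surfaces is an isomorphism of surfaces respecting the Brauer classes and the fibre classes. For an even lattice $L$, we write $A_L=L^\vee/L$ for its discriminant form. The hyperbolic plane is $U$. An {\it isotropic plane} is a primitive isotropic sublattice of rank $2$. A {\it flag} is a pair $\Z l\subset E$, where $E$ is an isotropic plane and $l\in E$ is primitive.
\end{notation}

\section{Preliminaries}

\subsection{Twisted Mukai lattices}

Let $(X,\beta)$ be a twisted $K3$ surface, and let $B\in H^2(X,\Q)$ represent
\[
\beta\in{\rm Br}(X)=H^2(X,\Q)/(H^2(X,\Z)+NS(X)_\Q).
\]
The twisted Mukai lattice $\wH(X,\beta)$ is $H^*(X,\Z)$ with the pairing
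\[
((r,c,s),(r',c',s'))=c\cdot c'-rs'-r's
\]
and the period $e^B\omega_X$ (see \cite{HS1}). Its algebraic part $N(X,\beta)$ has signature $(2,\rho(X))$. It contains the vectors $(0,c,s)$ with $c\in NS(X)$ and $s\in\Z$, and in particular the class $p_X=(0,0,1)$ of a point. We orient the positive two-planes of $N(X,\beta)_\R$ by the real and imaginary parts of $e^{B+ih}$, with $h$ ample. An isometry respecting this orientation is called {\it oriented}.

\begin{theorem}[\cite{CS}, \cite{HS1}, \cite{Re}]\label{orient}
Every equivalence $D^b(X,\beta)\simeq D^b(X',\beta')$ induces an oriented Hodge isometry $\wH(X,\beta)\simeq\wH(X',\beta')$ compatible with Mukai vectors.
\end{theorem}

We fix $(S,\alpha)$ and put $\wH=\wH(S,\alpha)$, $N=N(S,\alpha)$ and $T=N^\perp$. The group $O_{Hodge}(T)$ is finite cyclic. Let $\Gamma_S\subset O(N)$ be the image of the group of oriented Hodge isometries of $\wH$. It has finite index and contains $-1$.

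\subsection{The Baily-Borel compactification}\label{BB}

Let $\Omega_N^+$ be the component of $\{[\Omega]\in\proj(N_\C)\mid(\Omega,\Omega)=0,\ (\Omega,\bar\Omega)>0\}$ given by the orientation, and put $\K=\Gamma_S\backslash\Omega_N^+$. We use the following description of $\overline{\K}$ (\cite{BB}, \cite{Sc}). The $0$-dimensional cusps are the $\Gamma_S$-orbits of primitive isotropic vectors, and the $1$-dimensional cusps are indexed by the orbits of isotropic planes. Both sets are finite.

For an isotropic plane $E$ and $[\Omega]\in\Omega_N^+$, the map $(\Omega,\cdot):E_\R\to\C$ is an $\R$-linear isomorphism. It orients $E$, independently of $\Omega$. The other component gives the opposite orientation. Hence an isometry carrying one isotropic plane to another is oriented if and only if it respects the orientations of the planes.

The boundary component of $E$ is the half-plane ${\mathbb H}_E$ of orientation-preserving isomorphisms $E_\R\to\C$ modulo $\C^*$. Taking the kernel in $E_\C$ gives its usual realization in $\proj(E_\C)$. Let $\Gamma_E\subset SL(E)$ be the image of the stabilizer of $E$ in $\Gamma_S$. The cusp $[E]$ is $\Gamma_E\backslash{\mathbb H}_E$, and the normalization of its closure is $\Gamma_E\backslash({\mathbb H}_E\cup\proj(E_\Q))$. Therefore
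\begin{equation}\label{branches}
\{\text{branches}\}=\Gamma_S\backslash\{\text{flags in }N\}.
\end{equation}

If $N$ is identified with $N(X,\beta)$ by an oriented isometry, the points of $\Omega_N^+$ are the $[e^{b+ih}]$ with $b\in B+NS(X)_\R$ and $h$ in the positive cone. We need two standard criteria for the convergence of $x_k=[e^{b_k+ih_k}]$ in $\overline{\K}$. In both, $b_k$ converges and $t_k\to+\infty$.
\begin{itemize}
\item[(C0)] If $L$ is in the positive cone and $h_k-t_kL$ is in its closure, then $x_k$ tends to the cusp $[p_X]$.
\item[(C1)] Let $f\in NS(X)$ be primitive, nef and isotropic, and let $E=\Z(0,f,0)+\Z p_X$. If $h_k-t_kf$ converges to $h$ with $h\cdot f>0$, then $x_k$ tends to the image of $\lim(e^{b_k+ih_k},\cdot)|_E\in{\mathbb H}_E$.
\end{itemize}

\subsection{Stability conditions}

Let $\Stab(X,\beta)$ be the distinguished component of the space of stability conditions. We write the central charge of $\sigma$ as $Z=(\Omega,\cdot)$, and call $\sigma$ {\it reduced} if $(\Omega,\Omega)=0$. The {\it mass} $m_\sigma(F)$ is the sum of $|Z(A)|$ over the stable factors $A$ of $F$. It is subadditive in exact triangles \cite[Proposition 3.3]{Ik}.

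Let $b\in B+NS(X)_\Q$, and let $h\in NS(X)_\Q$ be ample with $h^2>2$. A torsion-free twisted sheaf with Mukai vector $(r,c,s)$ has slope $(c-rb)\cdot h/r$. Let $\mathcal A_{b,h}$ be the category of complexes $A$ with cohomology in degrees $-1$ and $0$ such that $\mathcal H^{-1}(A)$ is torsion-free with Harder-Narasimhan slopes $\le0$, and the torsion-free part of $\mathcal H^0(A)$ has Harder-Narasimhan slopes $>0$.

\begin{theorem}\label{stab}
{\rm (1) (\cite[\S\S6, 7, 10]{Br2}, \cite[\S3.1]{HMS})} The heart $\mathcal A_{b,h}$ and the vector $\Omega=e^{b+ih}$ define $\sigma_{b,h}\in\Stab(X,\beta)$, for which all skyscraper sheaves are stable of phase $1$. Conversely, suppose that a stability condition has this property and has $\Omega=e^{b+ih}$, with $b,h$ rational and $h^2>2$. Then $h$ is ample and the stability condition is $\sigma_{b,h}$.

{\rm (2) (\cite[\S\S6, 7]{BM})} Let $v\in N(X,\beta)$ be primitive and isotropic, and let $\sigma\in\Stab(X,\beta)$ lie on none of the locally finite set of walls for $v$. The $\sigma$-stable objects of class $v$ and fixed phase are parametrized by a $K3$ surface $X'$. A twisted universal family gives an equivalence $D^b(X',\beta')\simeq D^b(X,\beta)$ for some $\beta'\in{\rm Br}(X')$.
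\end{theorem}

For $\sigma_{b,h}$ and $v=(r,c,s)$ we have $Z(p_X)=-1$ and
\begin{equation}\label{Z}
{\rm Im}\,Z(v)=(c-rb)\cdot h,\qquad 2r\,{\rm Re}\,Z(v)=v^2+r^2h^2-(c-rb)^2 .
\end{equation}
The next lemma is a large volume estimate in the spirit of \cite[\S14]{Br2}. It depends on $h$ only through $h^2$, so it applies near cusps of both dimensions.

\begin{lemma}\label{light}
Let $R>0$ and $h^2>(R+2)^2$.

{\rm (1)} Every $\sigma_{b,h}$-stable $A\in\mathcal A_{b,h}$ with $|Z(A)|\le R$ is a torsion sheaf.

{\rm (2)} Let $F$ be a torsion-free twisted sheaf of rank $1$ on an integral curve in $X$. If $|Z(F)|\le R$, then $F$ is $\sigma_{b,h}$-stable.
\end{lemma}

\begin{proof}
Let $G\ne0$ be a torsion-free sheaf such that $G$ or $G[1]$ lies in $\mathcal A_{b,h}$ and $|{\rm Im}\,Z(G)|\le R$. We claim that
\begin{equation}\label{heavy}
{\rm Re}\,Z(G)>R.
\end{equation}
Filter $G$ with slope-stable torsion-free factors. Their values of ${\rm Im}\,Z$ are all $>0$ or all $\le0$, so each has absolute value at most $R$. Thus we may assume that $G$ is slope-stable, so that $v(G)^2\ge-2$. The Hodge index theorem gives $(c-rb)^2\le R^2/h^2<1$. By (\ref{Z}),
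\[
{\rm Re}\,Z(G)\ge\frac{r^2h^2-3}{2r}\ge\frac{h^2-3}{2}>R.
\]

(1) Suppose that $\mathcal H^{-1}(A)\neq0$. The subobject $\mathcal H^{-1}(A)[1]$ has $0\le{\rm Im}\,Z\le{\rm Im}\,Z(A)$, and it has ${\rm Re}\,Z<-R$ by (\ref{heavy}). It is therefore a proper subobject whose phase is at least that of $A$, which is impossible. Similarly, a nonzero torsion-free part of $\mathcal H^0(A)$ would be a quotient with $0<{\rm Im}\,Z\le{\rm Im}\,Z(A)$ and ${\rm Re}\,Z>R$. Its phase would be smaller than that of $A$.

(2) A nonzero proper subobject $A$ of $F$ in $\mathcal A_{b,h}$ is a sheaf, and the kernel of the sheaf map $A\to F$ is torsion-free. If $A$ is torsion-free, it has smaller phase than $F$ by (\ref{heavy}). Otherwise its torsion subsheaf embeds in $F$ with finite colength, and so has the same ${\rm Im}\,Z$ as $F$. The torsion-free part of $A$ then has ${\rm Im}\,Z=0$ and must vanish. Hence $Z(A)=Z(F)+{\rm length}(F/A)$, and again $A$ has smaller phase.
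\end{proof}

\section{$\FM_{ell}(S,\alpha)$ and the $1$-dimensional cusps}

\subsection{Elliptic partners and flags}

For a twisted elliptic $K3$ surface $(X,\beta,\pi)$ with fibre class $f$, set
\[
E_\pi:=\Z(0,f,0)+\Z p_X\subset N(X,\beta).
\]
We call $\Z p_X\subset E_\pi$ the flag of $(X,\beta,\pi)$. A complex is {\it vertical} if it is supported on finitely many fibres. By Zariski's lemma, $(E_\pi)_\Q$ is the radical of the subspace spanned by the Mukai vectors of vertical complexes. Hence $E_\pi$ is determined by the subcategory of vertical complexes.

\begin{proposition}\label{flags}
{\rm (1)} Every flag in $N$ is the image of the flag of an elliptic partner under an oriented Hodge isometry of twisted Mukai lattices.

{\rm (2)} Two twisted elliptic $K3$ surfaces are isomorphic if an oriented Hodge isometry of their twisted Mukai lattices matches their flags.
\end{proposition}

\begin{proof}
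(1) Let $\Z l\subset E$ be a flag. Theorems \ref{stab} (2) and \ref{orient} give a partner $(X,\beta)$ and an oriented Hodge isometry $\wH(X,\beta)\simeq\wH$ with $p_X\mapsto l$. Then $E/\Z l$ is generated by a primitive isotropic class in $NS(X)$. A sign change and reflections in $(-2)$-curves $C$ take this class to the fibre class of an elliptic fibration \cite[Chapters 2, 8]{Hu}. The reflection in $C$ lifts to the reflection in $(0,C,0)$, which is an oriented Hodge isometry fixing $p_X$. This proves (1).

(2) Let $g:\wH(X,\beta)\to\wH(X',\beta')$ be the isometry. Changing its sign, we may assume that $g(p_X)=p_{X'}$. Then $g(1,0,0)=e^a$ for some $a\in H^2(X',\Z)$. Thus $e^{-a}g$ is the identity on $H^0\oplus H^4$, and it restricts to an isometry $\bar g$ on $H^2$. We have
\[
g(e^B\omega_X)=e^{a+\bar gB}\,\bar g(\omega_X),\qquad g(e^{B+ih})=e^{a+\bar gB+i\bar gh}.
\]
The first equality shows that $\bar g$ is a Hodge isometry and that $a+\bar gB-B'\in NS(X')_\Q$. So $\bar g$ carries $\beta$ to $\beta'$. Since $g$ is oriented, the second shows that $\bar g$ preserves the positive cones. As $\bar g(f)=\pm f'$, we get $\bar g(f)=f'$.

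Take an integral ample class $h$ on $X$. Let $W$ be the group generated by the reflections in the vertical $(-2)$-curves of $X'$. Choose $w\in W$ so that $y=w\bar g(h)$ has least degree with respect to a fixed polarization. Then $y\cdot C\ge0$ for each vertical $(-2)$-curve $C$. The inequality is strict, because $h$ is orthogonal to no $(-2)$-class in $NS(X)$. Also $y\cdot f'>0$. Hence $y$ is $\pi'$-ample, and $w\bar g(h+tf)=y+tf'$ is ample for large $t$. By the Torelli theorem, $w\bar g$ comes from an isomorphism $X\simeq X'$. Since $w$ fixes $f'$ and acts trivially on ${\rm Br}(X')$, this isomorphism respects the fibre classes and the Brauer classes.
\end{proof}

Omitting the fibrations from this argument gives Ma's bijection $\mu_0$, which sends $(X,\beta)$ to the orbit of the image of $p_X$ in $N$. The order of $\beta$ is the divisibility of this vector \cite{Ma2}.

\subsection{Relative equivalences}

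\begin{proposition}\label{relative}
Let $(X,\beta,\pi)$ be a twisted elliptic $K3$ surface, and let $v\in E_\pi$ be primitive. There are a twisted elliptic $K3$ surface $(X',\beta',\pi')$ and an equivalence $\Phi:D^b(X',\beta')\to D^b(X,\beta)$ such that the kernel of $\Phi$ is a twisted sheaf on $X'\times_{\proj^1}X$, and $\Phi$ sends the flag of $(X',\beta',\pi')$ to $\Z v\subset E_\pi$.
\end{proposition}

\begin{proof}
If $v=\pm p_X$, take the identity. Otherwise we may assume that $v=(0,rf,s)$ with $r>0$. Replacing an ample class $h$ by $h+tf$ makes $h^2$ arbitrarily large and does not change $Z(v)$. So there are rational $b,h$ with $h^2>(|Z(v)|+2)^2$. After a small perturbation, $\sigma_{b,h}$ lies on no wall for $v$. Let $X'$, $\beta'$, $\Phi$ and the universal family $\mathcal U$ be given by Theorem \ref{stab} (2), with phase in $(0,1)$.

By Lemma \ref{light} (1), every member of $\mathcal U$ is a sheaf. Hence $\mathcal U$ is a twisted sheaf on $X'\times X$, flat over $X'$. Each member has first Chern class $rf$, which is orthogonal to $f$, so each member is vertical.

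Let $V\subset X'\times\proj^1$ be the scheme-theoretic image of the subscheme defined by the annihilator of $\mathcal U$. The projection $V\to X'$ is proper with finite fibres, hence finite. By construction, $\cO_V$ injects, as an $\cO_{X'}$-algebra, into $pr_{X'*}\mathcal End(\mathcal U)$. The latter equals $\cO_{X'}$, since $\mathcal U$ is a flat family of simple sheaves. Thus $V$ is the graph of a morphism $\pi':X'\to\proj^1$, and $\mathcal U$ is a sheaf on $X'\times_{\proj^1}X$.

The projection formula gives
\begin{equation}\label{linear}
\Phi(F\otimes\pi'^*G)\simeq\Phi(F)\otimes\pi^*G,\qquad G\in D^b(\proj^1),
\end{equation}
where all functors are derived. Taking skyscraper sheaves for $G$, we see that the supports of $F$ and $\Phi(F)$ have the same image in $\proj^1$. In particular $\pi'$ is surjective, and $\Phi$ identifies the complexes supported on $\pi'^{-1}(t)$ with those supported on $\pi^{-1}(t)$.

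If $\pi^{-1}(t)$ is smooth, the latter category has no nontrivial orthogonal decomposition. Indeed, a twisted line bundle on the fibre is indecomposable and maps nontrivially to every skyscraper sheaf of the fibre, and these sheaves detect nonzero objects. So the general fibre of $\pi'$ is connected, and $\pi'$ is an elliptic fibration by adjunction. Finally, $\Phi$ matches the vertical complexes, so it sends $E_{\pi'}$ to $E_\pi$. It sends $p_{X'}$ to $v$ by construction.
\end{proof}

For an elliptic partner $(X,\beta,\pi)$, choose an equivalence with $D^b(S,\alpha)$ and transport its flag to $N$. By Theorem \ref{orient}, the $\Gamma_S$-orbit of the resulting flag does not depend on the choice. Let $\mu_{01}(X,\beta,\pi)$ be the corresponding branch, and let $\mu_1(X,\beta,\pi)$ be the $1$-dimensional cusp given by its plane.

\begin{theorem}\label{main}
The map $\mu_{01}$ is bijective and $\mu_1$ is surjective. For two elliptic partners $(X_j,\beta_j,\pi_j)$, $j=1,2$, the following are equivalent.
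\begin{itemize}
\item[{\rm (a)}] They have the same image under $\mu_1$.
\item[{\rm (b)}] They are relatively equivalent.
\item[{\rm (c)}] Some equivalence $D^b(X_1,\beta_1)\simeq D^b(X_2,\beta_2)$ matches the vertical complexes.
\end{itemize}
In {\rm (b)} the kernel can be chosen to be a twisted sheaf.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition \ref{flags} and (\ref{branches}). Formula (\ref{linear}) holds for any kernel on the fibre product, so (b) implies (c). Since the vertical complexes determine $E_\pi$, (c) implies (a).

Assume (a). There is an oriented Hodge isometry $g:\wH(X_1,\beta_1)\to\wH(X_2,\beta_2)$ with $g(E_{\pi_1})=E_{\pi_2}$. Apply Proposition \ref{relative} to $(X_2,\beta_2,\pi_2)$ and $v=g(p_{X_1})$. The resulting $(X',\beta',\pi')$ is relatively equivalent to $(X_2,\beta_2,\pi_2)$ by a twisted sheaf. The isometry induced by $\Phi$, followed by $g^{-1}$, matches the flags of $(X',\beta',\pi')$ and $(X_1,\beta_1,\pi_1)$. These two are therefore isomorphic by Proposition \ref{flags} (2).
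\end{proof}

The diagram in Theorem \ref{A} commutes by definition. In particular, the branches of a boundary curve at $\mu_0(X,\beta)$ correspond to the elliptic fibrations on $(X,\beta)$ in the given relative class, up to automorphisms of $(X,\beta)$.

\begin{corollary}\label{two}
Let $(X,\beta,\pi)\in\FM_{ell}(S,\alpha)$ and $(Y,\gamma)\in\FM(S,\alpha)$. There are a twisted partner $(X',\beta')$ and elliptic fibrations $\pi_1,\pi_2,\pi_3$ with $(X,\beta,\pi)\sim(X',\beta',\pi_1)$ and $(X',\beta',\pi_2)\sim(Y,\gamma,\pi_3)$.
\end{corollary}

\begin{proof}
Let $E$ and $l$ represent $\mu_1(X,\beta,\pi)$ and $\mu_0(Y,\gamma)$. Choose a primitive $v\in E\cap l^\perp$. Then $v$ and $l$ lie in a common isotropic plane $E'$; if they are proportional, take $E'=E$. Apply Theorem \ref{A} to the flags $\Z v\subset E$, $\Z v\subset E'$ and $\Z l\subset E'$.
\end{proof}

The following instance of the phenomenon found in \cite{MS} shows that two steps can be necessary.

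\begin{example}
Let $\alpha=1$ and $O_{Hodge}(T)=\{\pm1\}$, and let $NS(S)=U(6)$ with isotropic basis $e,f$. Since $\Gamma_S$ acts on $A_N$ by $\pm1$, the subgroup $(E_\Q\cap N^\vee)/E\subset A_N$ depends only on the cusp $[E]$. The two isotropic planes containing $p_S$ give $\langle e/2,e/3\rangle$ and $\langle f/2,f/3\rangle$. The isometry of $A_N$ which exchanges $e/2$ and $f/2$ and fixes the $3$-part lifts to some $g\in O(N)$, by \cite[Theorem 1.14.2]{Ni}. The vector $g(p_S)$ has divisibility $1$, so it defines an untwisted partner $Y$. The two planes containing it give $\langle f/2,e/3\rangle$ and $\langle e/2,f/3\rangle$. Hence no fibration on $Y$ is relatively equivalent to a fibration on $S$.
\end{example}

\section{The boundary curves}

\subsection{Invariants of an isotropic plane}

Let $E\subset N$ be an isotropic plane, and let $E^\perp$ be its orthogonal complement in $\wH$. The lattice $M=E^\perp/E$ is even and unimodular of signature $(2,18)$, and it inherits a period. The projection embeds $T$ in $M$. Let $T_M$ be the primitive closure of the image.

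\begin{definition}
For $t\in T_M$, let $\tilde t$ be its unique lift to $T_\Q\subset\wH_\Q$, and let $x\in E^\perp$ be any integral lift. Define
\[
\theta:T_M\longrightarrow E_\Q/E,\qquad \theta(t)=\tilde t-x.
\]
\end{definition}

The kernel of $\theta$ is $T$. Its image is
\[
H_E:=(E_\Q\cap N^\vee)/E.
\]
Indeed, the projection $\wH\to N^\vee$ is surjective, so a vector of $E_\Q$ lies in $T_\Q+\wH$ exactly when it lies in $N^\vee$.

\begin{proposition}\label{lift}
Let $(\wH',E',M',\theta')$ be the same data for a second twisted $K3$ surface. An isomorphism $\gamma:E\to E'$ and a Hodge isometry $g:M\to M'$ are induced by a Hodge isometry $\wH\to\wH'$ if and only if $\gamma\theta=\theta'g$ on $T_M$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Conversely, as $\wH$ is even and unimodular, we can write $\wH=(E\oplus E^\vee)\oplus M$ with $E\oplus E^\vee\simeq U^2$ and $E^\vee$ isotropic. Do the same for $\wH'$. Using $\gamma$, its inverse transpose and $g$, we identify the two lattices. The two rational transcendental spaces become the graphs of linear maps $\psi,\psi':(T_M)_\Q\to E_\Q$ which lift $\theta$ and $\theta'$. The two periods are the points of these graphs over the period of $M$.

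By assumption, $\psi'-\psi$ maps $T_M$ to $E$. Since $T_M$ is primitive, this map extends to $\eta:M\to E$. For a basis $e_1,e_2$ of $E$, write $\eta(x)=(x,a_1)e_1+(x,a_2)e_2$ with $a_j\in M$. The Eichler transvections
\[
x\longmapsto x+(x,a_j)e_j-(x,e_j)a_j-\tfrac12(a_j,a_j)(x,e_j)e_j
\]
are integral isometries acting trivially on $E$ and on $E^\perp/E$. Their product sends $x\in M$ to $x+\eta(x)$. It therefore carries the graph of $\psi$ to the graph of $\psi'$, and is the required Hodge isometry.
\end{proof}

For $E=E_\pi$ we have $M=f^\perp/\Z f$, computed in $H^2(X,\Z)$. In the oriented basis $(0,f,0),p_X$, the map $\theta$ is a pair $\theta_\pi\in{\rm Hom}(T_M,\Q/\Z)^2$. The first component has kernel $T(X)$, and the second restricts to $\beta$ on $T(X)$.

\begin{corollary}\label{reltorelli}
Two twisted elliptic $K3$ surfaces $(X,\beta,\pi)$ and $(X',\beta',\pi')$ are relatively equivalent if and only if some Hodge isometry $f^\perp/\Z f\simeq f'^\perp/\Z f'$ carries $\theta_\pi$ into the $SL_2(\Z)$-orbit of $\theta_{\pi'}$.
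\end{corollary}

\begin{proof}
By Proposition \ref{lift} and Sect.\ref{BB}, the condition says that some oriented Hodge isometry carries $E_\pi$ to $E_{\pi'}$. The proof of Theorem \ref{main} shows that this is equivalent to relative equivalence.
\end{proof}

Thus the $SL_2(\Z)$-symmetry of \cite[Corollary 4.6]{DP} has a Hodge-theoretic form which holds for all singular fibres and accounts for all relatively equivalent pairs.

\subsection{Modular groups and counting formulas}

\begin{theorem}\label{curve}
Let $H_E\simeq\Z/m\oplus\Z/n$ with $n\mid m$. In a suitable basis of $E$, the group $\Gamma_E$ contains $\Gamma_1(m)\cap\Gamma(n)$ as a normal subgroup with cyclic quotient. If $O_{Hodge}(T)=\{\pm1\}$, then
\[
\Gamma_E=\pm(\Gamma_1(m)\cap\Gamma(n)).
\]
The elliptic partners in the class $\mu_1^{-1}[E]$ correspond bijectively to the cusps of $\Gamma_E$.
\end{theorem}

\begin{proof}
By Proposition \ref{lift},
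\[
\Gamma_E=\{\gamma\in SL(E)\mid\gamma\theta=\theta g\text{ for some Hodge isometry $g$ of }M\}.
\]
So $\Gamma_E$ preserves $H_E$ and contains its pointwise stabilizer in $SL(E)$. In a basis with $H_E=\langle e_1/m,e_2/n\rangle$, this stabilizer is $\Gamma_1(m)\cap\Gamma(n)$.

If $\gamma\theta=\theta g$, then $g$ preserves ${\rm Ker}\,\theta=T$. The action of $\gamma$ on $H_E\simeq T_M/T$ is then induced by $g|_T$. Hence the image of $\Gamma_E$ in ${\rm Aut}(H_E)$ is a subquotient of the cyclic group $O_{Hodge}(T)$, and it consists of $\pm1$ if $O_{Hodge}(T)=\{\pm1\}$. The last assertion follows from Theorem \ref{main}.
\end{proof}

For example, let $\alpha=1$ and $O_{Hodge}(T)=\{\pm1\}$, and let $\pi$ be a fibration on $S$ with $f\cdot NS(S)=t\Z$. Then $H_{E_\pi}\simeq\Z/t$, so the normalized boundary curve is $X_1(t)$. For $t\ge5$, exactly $\frac12\sum_{d|t}\varphi(d)\varphi(t/d)$ twisted elliptic $K3$ surfaces are relatively equivalent to $(S,1,\pi)$, where $\varphi$ is the Euler function.

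To count all the curves, consider the triples consisting of
\begin{itemize}
\item an isotropic subgroup $H\subset A_T$,
\item an $SL_2(\Z)$-orbit of injections $H\to(\Q/\Z)^2$,
\item an isomorphism class of pairs $(W,\lambda)$, where $W$ is an even negative-definite lattice of rank $\rho(S)-2$ and $\lambda:A_W\to H^\perp/H$ is an anti-isometry.
\end{itemize}
They form a finite set $\mathcal T$, on which $O_{Hodge}(T)$ acts. Write $H\simeq\Z/m_H\oplus\Z/n_H$ with $n_H\mid m_H$. Let $\mathcal G_H$ be the set of isometry classes of those $W$ which admit such a $\lambda$. Let $\overline{O}(W)$ be the image of $O(W)$ in $O(A_W)$.

\begin{theorem}\label{count}
Let $\alpha=1$. The $1$-dimensional cusps correspond bijectively to $O_{Hodge}(T)\backslash\mathcal T$. If $O_{Hodge}(T)=\{\pm1\}$, their number is
\[
\sum_H\varphi(n_H)\sum_{W\in\mathcal G_H}[\,O(A_W):\overline{O}(W)\,],
\]
where $H$ runs over the isotropic subgroups of $A_T$ with at most two generators. In this case $\#\FM_{ell}(S,1)$ is the same sum, with the term of $H$ multiplied by the number of cusps of $\Gamma_1(m_H)\cap\Gamma(n_H)$.
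\end{theorem}

\begin{proof}
To a plane $E$ we attach $H=T_M/T$, the injection induced by $\theta$ in an oriented basis, and the complement $W=T_M^\perp\subset M$ with its gluing map $\lambda$. These data determine $M$ and $\theta$ up to isomorphism \cite[\S\S1.4--1.6]{Ni}. By Proposition \ref{lift}, two planes are $\Gamma_S$-equivalent exactly when their triples are $O_{Hodge}(T)$-equivalent.

Conversely, a triple gives an even unimodular lattice $M\supset T_M\supset T$ and a map $\theta:T_M\to(\Q/\Z)^2$ with kernel $T$. Let $E=\Z^2$ and $\wH'=(E\oplus E^\vee)\oplus M$. Lift $\theta$ to $\psi:T_M\to E_\Q$, and give $\wH'$ the period $\omega_S+\psi(\omega_S)$. Its transcendental lattice is the graph of $\psi|_T$, which is a copy of $T$. Hence its algebraic lattice has the signature and the discriminant form of $N=U\oplus NS(S)$.

By \cite[Theorem 1.14.2]{Ni}, $N$ is unique in its genus and $O(N)\to O(A_N)$ is surjective. So the identity of $T$ extends to a Hodge isometry $\wH'\simeq\wH$. The isometry $-{\rm id}_{H^0\oplus H^4}\oplus{\rm id}_{H^2}$ fixes $T$ and is not oriented. Composing with it if necessary, we make the standard basis of $E$ oriented. Thus every triple occurs.

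The element $-1$ acts trivially on $\mathcal T$. For fixed $H$ and $W$, there are $[O(A_W):\overline{O}(W)]$ classes of $\lambda$. The injections $H\to(\Q/\Z)^2$ are dual to the surjections $\Z^2\to\Z/m_H\oplus\Z/n_H$. Using $SL_2(\Z)$, we can bring such a surjection to the form $(x,y)\mapsto(x,dy)$ with $d\in(\Z/n_H)^\times$. The determinant $d$ is an invariant, so there are $\varphi(n_H)$ orbits. This gives the first formula, and the second follows from Theorem \ref{curve}.
\end{proof}

\section{Degenerations of stability conditions}

A reduced $\sigma\in\Stab(S,\alpha)$ determines a point $x(\sigma)=[\Omega]\in\K$. Write $v=v_++v_-$, where $v_+$ is the projection of $v\in N_\R$ to the plane spanned by ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$. Then $\|v\|_\sigma^2=v_+^2-v_-^2$ is positive-definite, and for isotropic $v$ we have
\begin{equation}\label{norm}
4|Z(v)|^2=(\Omega,\bar\Omega)\,\|v\|_\sigma^2.
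\end{equation}
So $|Z|$ attains a positive minimum on the nonzero isotropic vectors of $N$. We call $\sigma$ {\it normalized} if it is reduced and this minimum is $1$. Every reduced $\sigma$ can be rescaled to be normalized.

\begin{theorem}\label{degeneration}
Let $\sigma_k\in\Stab(S,\alpha)$ be normalized, and assume that $x(\sigma_k)$ leaves every compact subset of $\K$. After passing to a subsequence, there are a partner $(X,\beta)$, equivalences $\Phi_k:D^b(S,\alpha)\to D^b(X,\beta)$, and a morphism $q:X\to Y$, which is birational or an elliptic fibration, such that $\tau_k=\Phi_k(\sigma_k)$ has the following properties.

{\rm (1)} For each $R>0$ and all large $k$, every object of $\tau_k$-mass at most $R$ is supported on finitely many fibres of $q$.

{\rm (2)} If $F$ is supported on finitely many fibres of $q$, then $m_{\tau_k}(F)$ is bounded.

{\rm (3)} If $q$ is birational, then $x(\sigma_k)$ tends to $\mu_0(X,\beta)$.

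{\rm (4)} If $q$ is an elliptic fibration, then $Z_{\tau_k}|_{E_q}$ converges in ${\mathbb H}_{E_q}$, and $x(\sigma_k)$ tends to the image of the limit in the cusp $\mu_1(X,\beta,q)$.

Every point of $\overline{\K}-\K$ is the limit of such a sequence.
\end{theorem}

\begin{proof}
By Mahler's compactness criterion for arithmetic quotients \cite[\S8]{Bo}, there are nonzero $w_k\in N$ with $\|w_k\|_{\sigma_k}\to0$. Since $|w_k^2|\le\|w_k\|_{\sigma_k}^2$, they are isotropic for large $k$. As $|Z_k(w_k)|\ge1$, equation (\ref{norm}) gives $(\Omega_k,\bar\Omega_k)\to\infty$.

Choose an isotropic $v_k\in N$ with $|Z_k(v_k)|=1$. It is primitive by minimality. We perturb $\sigma_k$ among the reduced stability conditions, so that $[\Omega_k]$ is defined over $\Q(i)$ and $\sigma_k$ lies on no wall for $v_k$. We take the perturbation so small that all masses, and the central charges of all isotropic vectors, change by factors tending to $1$ uniformly. We also require that $x(\sigma_k)$ moves by $o(1)$ in a fixed metric on $\overline{\K}$. It suffices to prove (1)--(4) for the perturbed sequence.

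Apply Theorem \ref{stab} (2) to $\sigma_k$ and $v_k$. There are only finitely many partners, so we may assume that the moduli space is a fixed $(X,\beta)$. All its skyscraper sheaves are $\tau_k$-stable of the same phase. After rotating, and rescaling by factors tending to $1$, Theorem \ref{stab} (1) gives $\tau_k=\sigma_{b_k,h_k}$ with $h_k$ ample. We have
\begin{equation}\label{min}
h_k^2\to\infty,\qquad |Z_{\tau_k}(v)|\ge1-o(1)\ \text{ uniformly for isotropic }v\neq0.
\end{equation}

By Sterk's theorem \cite{St}, the ample cone is covered by the ${\rm Aut}(X)$-translates of a rational polyhedral cone of nef classes. The stabilizer of $\beta$ has finite index in ${\rm Aut}(X)$. We compose $\Phi_k$ with automorphisms of $(X,\beta)$ and with twists by line bundles, and pass to a subsequence. We may then assume that $b_k$ converges and that
\[
h_k=\sum_ja_{kj}D_j,\qquad a_{kj}\ge0,
\]
for finitely many fixed nonzero nef classes $D_j\in NS(X)$, where each sequence $(a_{kj})_k$ converges or tends to infinity. The set $J$ of indices of the second kind is nonempty by (\ref{min}). Put
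\[
L=\sum_{j\in J}D_j,\qquad t_k=\min_{j\in J}a_{kj}.
\]
Then $t_k\to\infty$ and $h_k-t_kL$ is nef. A nef class on a $K3$ surface is semiample \cite[Chapter 2]{Hu}. Let $q:X\to Y$ be the morphism with connected fibres defined by $L$. It is birational if $L^2>0$, and an elliptic fibration if $L^2=0$.

(1) Take $k$ with $h_k^2>(R+2)^2$ and $t_k>R$. By Lemma \ref{light} (1), each stable factor of an object of mass at most $R$ is a shift of a torsion sheaf $A$. We have $t_k\,L\cdot c_1(A)\le h_k\cdot c_1(A)\le R$. Hence $L\cdot c_1(A)=0$, and $q$ contracts every curve in the support of $A$.

(2) The Brauer group of the function field of a curve vanishes. So $F$ is an iterated extension of shifts of skyscraper sheaves and of torsion-free twisted sheaves $G$ of rank $1$ on integral curves $C$ with $L\cdot C=0$. The skyscraper sheaves have mass $1$. For such a curve $C$ we have $D_j\cdot C=0$ for all $j\in J$, so $Z_{\tau_k}(G)$ is bounded. By Lemma \ref{light} (2), $G$ is $\tau_k$-stable for large $k$, and so its mass is bounded. The subadditivity of mass proves (2).

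(3) This is the criterion (C0).

(4) By the Hodge index theorem, the $D_j$ with $j\in J$ are multiples of the fibre class $f$. So $h_k=h_k'+t_k'f$ with $h_k'\to h$ and $t_k'\to\infty$. Choose $s_k\in\Z$ with $|b_k\cdot f-s_k|\le1/2$. Since
\[
Z_{\tau_k}(0,f,s_k)=b_k\cdot f-s_k+i\,h_k\cdot f,
\]
(\ref{min}) gives $h\cdot f\ge\sqrt3/2$. Now (C1) applies.

Finally, the points $x(\sigma)$ fill the complement of a locally finite union of divisors in $\K$ (\cite{Br2}, \cite{HMS}). They are therefore dense in $\overline{\K}$, which proves the last assertion.
\end{proof}

In case (4), $E_q$ is the numerical Grothendieck group of a smooth fibre, and ${\mathbb H}_{E_q}$ is the space of stability conditions on that elliptic curve modulo $\C$. Hence each $1$-dimensional cusp is the K\"ahler parameter space of the fibre, divided by the group $\Gamma_E$ of Theorem \ref{curve}. By Theorem \ref{main}, its large volume limits are the elliptic partners in the relative class.

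\begin{thebibliography}{HMS}
\bibitem[BB]{BB} W. L. Baily, A. Borel, Compactification of arithmetic quotients of bounded symmetric domains. Ann. of Math. 84 (1966).
\bibitem[BM]{BM} A. Bayer, E. Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces. J. Amer. Math. Soc. 27 (2014).
\bibitem[Bo]{Bo} A. Borel, Introduction aux groupes arithm\'etiques. Hermann, 1969.
\bibitem[Br1]{Br1} T. Bridgeland, Fourier-Mukai transforms for elliptic surfaces. J. Reine Angew. Math. 498 (1998).
\bibitem[Br2]{Br2} T. Bridgeland, Stability conditions on $K3$ surfaces. Duke Math. J. 141 (2008).
\bibitem[CS]{CS} A. Canonaco, P. Stellari, Twisted Fourier-Mukai functors. Adv. Math. 212 (2007).
\bibitem[DP]{DP} R. Donagi, T. Pantev, Torus fibrations, gerbes, and duality. arXiv:math/0306213.
\bibitem[HSh]{HSh} M. Hartlieb, S. Shah, Twisted Arinkin transforms and derived categories of moduli spaces on Kuznetsov components. arXiv:2603.11350.
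\bibitem[Ha]{Ha} H. Hartmann, Cusps of the K\"ahler moduli space and stability conditions on $K3$ surfaces. arXiv:1012.3121.
\bibitem[Hu]{Hu} D. Huybrechts, Lectures on $K3$ surfaces. Cambridge University Press, 2016.
\bibitem[HMS]{HMS} D. Huybrechts, E. Macr\`i, P. Stellari, Stability conditions for generic $K3$ categories. Compos. Math. 144 (2008).
\bibitem[HS]{HS1} D. Huybrechts, P. Stellari, Equivalences of twisted $K3$ surfaces. Math. Ann. 332 (2005).
\bibitem[Ik]{Ik} A. Ikeda, Mass growth of objects and categorical entropy. Nagoya Math. J. 244 (2021).
\bibitem[Ma1]{Ma1} S. Ma, Fourier-Mukai partners of a $K3$ surface and the cusps of its K\"ahler moduli. arXiv:0804.4047.
\bibitem[Ma2]{Ma2} S. Ma, On the $0$-dimensional cusps of the K\"ahler moduli of a $K3$ surface. arXiv:0812.4132.
\bibitem[MS]{MS} R. Meinsma, E. Shinder, Derived equivalence for elliptic $K3$ surfaces and Jacobians. arXiv:2303.16638.
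\bibitem[Ni]{Ni} V. V. Nikulin, Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14 (1980).
\bibitem[Re]{Re} E. Reinecke, Autoequivalences of twisted $K3$ surfaces. Compos. Math. 155 (2019).
\bibitem[Sc]{Sc} F. Scattone, On the compactification of moduli spaces for algebraic $K3$ surfaces. Mem. Amer. Math. Soc. 70 (1987), no. 374.
\bibitem[St]{St} H. Sterk, Finiteness results for algebraic $K3$ surfaces. Math. Z. 189 (1985).
\end{thebibliography}

\end{document}
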